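# An optimal minimum action principle for entropy production in transient Markov jump processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** At equilibrium, the free energy fixes the probability of a fluctuation. We determine what the entropy production rate (EPR) fixes for a system that is neither near equilibrium nor stationary. For any finite Markov jump process with constant rates and any initial state, we bound the generating functions of all currents and state observables by a one-dimensional action. The action is built from the EPR and the thermodynamic length, and is minimized over reparametrizations of time. We prove that it is the best possible for every time profile of these quantities. It yields a thermodynamic–kinetic uncertainty relation that is exponentially stronger than the known ones during relaxation to equilibrium. It also yields a speed limit with a sharp constant: for $t\le\tau/2$, the entropy produced by time $t$ is at least $2t/\tau+\pi^{-1}\sin(2\pi t/\tau)$ times the relative entropy between the distributions at times $0$ and $\tau$. An all-order bound for time-dependent driving follows from the same argument.

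---

*Introduction.* — Stochastic thermodynamics limits what a small system can do at a given dissipation [1]. The best-known limits are the fluctuation relation (FR), the thermodynamic–kinetic uncertainty relation (TKUR) [2,3], and speed limits (SL) [4]. Mohite and Rieger [5,6] proposed to derive all three from a minimum action principle (MinAP). Their effective Lagrangian is the EPR, written through currents $J_\gamma$ and traffics $T_\gamma$ as $\sum_\gamma T_\gamma I(J_\gamma/T_\gamma)$, with $I(x)=2x\tanh^{-1}x$. It gives valid nonquadratic bounds on mean currents. It cannot, however, be the large deviation rate functional, as proposed there: it is positive on the typical path of a dissipative system, where a rate functional must vanish. This leaves open which action the EPR does determine.

In a steady state, dissipation constrains current fluctuations of every size through the parabolic [7,8] and hyperbolic cosine [9] bounds. Their extension to periodic driving replaces the EPR by an auxiliary quantity [10]. The uncertainty relations for relaxation and general driving [3,11–13] retain the true entropy production (EP), and exact fluctuation–response identities have recently sharpened them [14,15]. These relations compare the process with a uniformly and infinitesimally accelerated copy. They constrain only the variance, and during relaxation to equilibrium they become trivial exponentially fast. A nonperturbative result is the inequality of Shiraishi and Saito [16], which bounds the relative entropy between the initial and final distributions by the EP in the first half of the process. Reference [17] gives a related bound on the excess EP.

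In this work, we let the copy follow an arbitrary clock, which may accelerate, stop or run backwards. Minimizing over clocks gives a MinAP that holds at all orders and all finite times, and we prove that it is optimal. The Lagrangian of Ref. [5], the steady-state bounds, the relaxation TKUR and the Shiraishi–Saito inequality each correspond to a particular clock. Better clocks give stronger laws (Table I).

*Setup.* — We consider a Markov jump process $X_t$ on a finite graph, with distribution $\rho(t)$. Each bidirectional transition $\gamma$ is oriented from a state $i$ to a state $i'$ and has rates $w_{\pm\gamma}>0$. Several transitions may join the same states, and detailed balance is not assumed. The rates are constant until the section on driving.

The fluxes $j_\gamma=w_\gamma\rho_i$ and $j_{-\gamma}=w_{-\gamma}\rho_{i'}$ define the current $J_\gamma=j_\gamma-j_{-\gamma}$, the traffic $T_\gamma=j_\gamma+j_{-\gamma}$ and the affinity $A_\gamma=\ln(j_\gamma/j_{-\gamma})$. We use three totals,

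$$
\sigma=\sum_\gamma J_\gamma A_\gamma,\qquad T=\sum_\gamma T_\gamma,\qquad v=\sum_\gamma |J_\gamma| .\tag{1}
$$

The EP is $\Sigma(t)=\int_0^t\sigma$. In the spirit of Ref. [5], we call $\ell(t)=\int_0^t v$ the thermodynamic length. The initial state is arbitrary, except that we exclude equilibrium, so that $v>0$ at all finite times. If some states are initially empty, $\sigma$ may have an integrable singularity at $t=0$.

An observable has the form $O_t=f(X_t)+\sum_\gamma d_\gamma n_\gamma(t)$, where $n_\gamma(t)$ is the net number of jumps along $\gamma$. Its mean is $m(t)$. With a subscript $i$ denoting conditioning on $X_0=i$, we define

$$
\begin{aligned}
K_\tau[O]&=\sum_i\rho_i(0)\ln\langle e^{O_\tau}\rangle_i\le\ln\langle e^{O_\tau}\rangle,\\
V(\tau)&=\sum_i\rho_i(0)\,\mathrm{Var}_i(O_\tau)\le\mathrm{Var}(O_\tau).
\end{aligned}\tag{2}
$$

Lower bounds on $K_\tau$ and $V$ therefore hold for the ordinary generating function and variance too. The relative entropy is denoted by $D(\cdot\|\cdot)$.

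*Variational formulation.* — A *clock* is an absolutely continuous function $\theta:[0,\tau]\to[0,\infty)$ with $\theta(0)=0$. It need not be monotone. Let

$$
\phi_i(t)=\ln\Big\langle e^{f(X_\tau)+\sum_\gamma d_\gamma[n_\gamma(\tau)-n_\gamma(t)]}\,\Big|\,X_t=i\Big\rangle ,
$$

and set $\chi_\gamma=d_\gamma+\phi_{i'}-\phi_i=-\chi_{-\gamma}$. The backward equation reads $\dot\phi_i=-\sum w_{\pm\gamma}(e^{\chi_{\pm\gamma}}-1)$, where the sum runs over the jumps leaving $i$. We pair this solution with the distribution read at the clock time,

$$
G(t)=\sum_i\rho_i(\theta(t))\,\phi_i(t)+\sum_\gamma d_\gamma\int_0^{\theta(t)}J_\gamma(u)\,du .
$$

Then $G(0)=K_\tau[O]$ and $G(\tau)=m(\theta(\tau))$. Differentiating $G$ with the master equation and integrating gives the identity

$$
m(\theta(\tau))-K_\tau[O]=\int_0^\tau\! dt\sum_\gamma\Big[J_\gamma(\dot\theta\chi_\gamma-\sinh\chi_\gamma)+T_\gamma(1-\cosh\chi_\gamma)\Big],\tag{3}
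$$

with $J_\gamma$ and $T_\gamma$ evaluated at $\theta(t)$. For $\dot\theta=-1$ and $\chi\to-\chi$, the integrand is exactly the Doi–Peliti Lagrangian of Ref. [5].

A term with $J_\gamma=0$ is nonpositive. Every other term is at most $|J_\gamma|\,\psi(\dot\theta,|A_\gamma|)$, where

$$
\begin{aligned}
\psi(r,a)&=\sup_\chi\big[r\chi-\sinh\chi-\coth(a/2)(\cosh\chi-1)\big]\\
&=r\sinh^{-1}(r/b)-\tfrac12ra-\sqrt{r^2+b^2}+\sqrt{1+b^2}
\end{aligned}\tag{4}
$$

and $b=1/\sinh(a/2)$. This is the rate function of a biased random walk [9,18]. It is convex in $r$ and nondecreasing in $a$, and we define it at $a=\infty$ by its limit.

We need its concavity in $a$, which is due to Ref. [9]. The derivative

$$
\partial_a\psi=\tfrac12\Big[\sqrt{(b^2+r^2)(b^2+1)}-b^2-r\Big]\tag{5}
$$

is nondecreasing in $b^2$ by the inequality of arithmetic and geometric means, and hence nonincreasing in $a$. As $a\to0$, it tends to $(r-1)^2/4$, while $\psi\to0$. Jensen's inequality with weights $|J_\gamma|/v$ now gives, at each time $u$,

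$$
\sum_\gamma|J_\gamma|\,\psi(r,|A_\gamma|)\ \le\ \mathcal L(u,r):=v(u)\,\psi\!\Big(r,\frac{\sigma(u)}{v(u)}\Big)\ \le\ \frac{\sigma(u)}4(r-1)^2 .\tag{6}
$$

Define the minimum action

$$
\mathcal S(s,\tau)=\inf_{\theta(0)=0,\ \theta(\tau)=s}\ \int_0^\tau\mathcal L(\theta,\dot\theta)\,dt .\tag{7}
$$

Equations (3) and (6) prove our **first main result**: for every observable, every $\tau>0$ and every $s\ge0$,

$$
K_\tau[O]\ \ge\ m(s)-\mathcal S(s,\tau).\tag{8}
$$

Taking $d_\gamma=0$ and using $D(p\|q)=\sup_f[\langle f\rangle_p-\ln\langle e^f\rangle_q]$, we also obtain

$$
D\big(\rho(s)\,\|\,\rho(\tau)\big)\ \le\ \mathcal S(s,\tau).\tag{9}
$$

Physically, $\mathcal S$ bounds the cost of a fluctuation in which a system of age $\tau$ appears to have age $s$.

The traffic may be used in place of $v$. Convexity of $I$ gives

$$
\sigma\ge T\,I(v/T).\tag{10}
$$

Since $\psi/a$ is nonincreasing in $a$, $\mathcal L$ is nondecreasing in $v$ at fixed $\sigma$. Equations (8) and (9) thus remain true with $v$ replaced by $v^*=T\,I^{-1}(\sigma/T)$.

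*Thermodynamic length and optimality.* — In the coordinate $x=\ell(\theta)$, Eq. (7) is the large deviation action of a birth–death chain. Equation (8) therefore says that every network fluctuates at least as much as a one-dimensional chain laid along its thermodynamic length. Our **second main result** is that such chains attain the bound.

Let $v$ and $\sigma$ be *any* positive, locally Lipschitz functions on $[0,\infty)$, and let $s_1>\max(s,\tau)$. There are finite birth–death chains with time-independent rates, labelled by a size $N$, such that

$$
\frac1N(v_N,\sigma_N,T_N)\to\Big(v,\ \sigma,\ v\coth\frac{\sigma}{2v}\Big)\quad\text{in }L^1[0,s_1],\tag{11}
$$

$$
\liminf_{N\to\infty}\frac1N D\big(\rho^N(s)\,\|\,\rho^N(\tau)\big)\ge\mathcal S(s,\tau).\tag{12}
$$

The proof is in Appendix A. The factors $1/N$ can be realized physically by adding an isolated state of probability $1-1/N$.

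Consequently, any universal bound on $D(\rho(s)\|\rho(\tau))$ that depends only on the profiles $(v,\sigma)$, continuously in $L^1_{\rm loc}$, is at least $\mathcal S$. Choosing $v=v^*$ gives the same conclusion for the profiles $(T,\sigma)$. Since Eq. (8) implies Eq. (9), the action cannot be lowered in Eq. (8) either.

*The large deviation rate functional.* — By Cramér's theorem, the average of $O_\tau$ over many independent copies has the rate function $y\mapsto\sup_z[zy-\ln\langle e^{zO_\tau}\rangle]$. Equation (8) bounds its value at $y=m(s)$ by $\mathcal S(s,\tau)$.

For $s\ge\tau$ the minimization can be solved by quadrature. Put $\bar c=v\tanh(\sigma/2v)$ and, for $E\ge0$,

$$
r_E=\sqrt{1+\frac{2E}{\bar c}+\frac{E^2}{v^2}},\qquad p_E=v\ln\frac{r_E+E/v+v/\bar c}{1+v/\bar c}.\tag{13}
$$

Inserting $\chi=p_E/v$ in Eq. (4) gives $\mathcal L\ge p_E(\theta)\dot\theta-E$, with equality at $\dot\theta=r_E(\theta)$. The integral of the right side depends only on the endpoints. Hence

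$$
\mathcal S(s,\tau)=\int_0^sp_E\,du-E\tau,\qquad\text{where}\quad\int_0^s\frac{du}{r_E}=\tau .\tag{14}
$$

The optimal clock hurries through the stages at which the system dissipates and moves little. For $s<\tau$, it may overshoot and turn back.

*Fluctuation relation.* — Equation (4) gives

$$
\mathcal L(u,1)=0,\qquad \mathcal L(u,-r)=\mathcal L(u,r)+r\,\sigma(u).\tag{15}
$$

The typical evolution is free, and the Lagrangian has the FR symmetry. In particular $\mathcal L(u,-1)=\sigma(u)$, so the effective Lagrangian of Ref. [5] is the cost of running the clock backwards at unit speed.

In a steady state the clock may also take negative values. For a current ($f=0$) with mean rate $j$, optimizing over constant speeds gives

$$
\frac1\tau\ln\langle e^{zO_\tau}\rangle\ge v\,\frac{\cosh[(zj+\sigma/2)/v]-\cosh(\sigma/2v)}{\sinh(\sigma/2v)} .\tag{16}
$$

This is a finite-time form of the bound of Ref. [9], with the smallest cycle affinity per step replaced by the mean affinity $\sigma/v$. It is only a small step beyond that work. The new content of Eq. (8) lies away from stationarity.

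For $s\le\tau$, let the clock run at speed $1$ up to $(s+\tau)/2$ and return to $s$ at speed $-1$. By Eq. (15),

$$
\mathcal S(s,\tau)\le\Sigma\big(\tfrac{s+\tau}2\big)-\Sigma(s).\tag{17}
$$

At $s=0$, Eqs. (9) and (17) give the inequality of Ref. [16]. On a connected graph with detailed balance, they also force $\mathcal S(s,\tau)\to D(\rho(s)\|\rho^{\rm eq})$ as $\tau\to\infty$. The action then becomes the excess free energy, and $e^{-\mathcal S}$ becomes the Boltzmann weight.

*Nonquadratic TKUR.* — Let $c=\sum_\gamma J_\gamma^2/T_\gamma=\sum_\gamma|J_\gamma|\tanh(|A_\gamma|/2)$, which is continuous and positive. Jensen's inequality and $v\le v^*$ give

$$
c\le\bar c\le T\,[I^{-1}(\sigma/T)]^2\le\min(\sigma/2,\,T).\tag{18}
$$

Since $\partial_r^2\psi=(r^2+b^2)^{-1/2}$, we have $\psi(1+\epsilon,a)=\frac12\epsilon^2\tanh(a/2)+O(\epsilon^3)$ uniformly in $a$.

Set $U(t)=\int_0^tdu/c(u)$ and choose the clock $\theta=t+\epsilon U(t)$. The left side of Eq. (6) then integrates to $\frac12\epsilon^2U(\tau)+o(\epsilon^2)$. We apply Eq. (3) to the observable $\epsilon yO$ and compare terms of order $\epsilon^2$. This gives $y^2V-2y\,\dot mU+U\ge0$ at time $\tau$, for all real $y$. The discriminant yields our **third main result**,

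$$
V(\tau)\ \ge\ \dot m(\tau)^2\int_0^\tau\frac{dt}{c(t)}\ \ge\ 2\,\dot m(\tau)^2\int_0^\tau\frac{dt}{\sigma(t)} .\tag{19}
$$

For constant rates and the present observables, the uncertainty relations of Refs. [3,12–15] follow from $V\ge\tau^2\dot m^2/\int_0^\tau c\,dt$. Equation (19) replaces the arithmetic time average of $c$ by its harmonic average, which is smaller unless $c$ is constant. It can also be obtained from the variance identities of Refs. [14,15] with a nonuniform perturbation, but to our knowledge it has not been stated.

The gain is exponential. On a connected graph with detailed balance, write $\rho_i=\rho_i^{\rm eq}[1+g_ie^{-\lambda t}+o(e^{-\lambda t})]$, where $g$ is the slowest excited mode, and take $O_t=g(X_t)$. Then $m=\langle g^2\rangle_{\rm eq}e^{-\lambda t}$ and $c\simeq\frac\lambda2\langle g^2\rangle_{\rm eq}e^{-2\lambda t}$. The earlier bound vanishes as $\tau^2e^{-2\lambda\tau}$. In contrast, all members of Eq. (19) converge to the same value, $\langle g^2\rangle_{\rm eq}$.

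For two states joined by one transition, the first inequality in Eq. (19) is an equality at all times, however far from equilibrium. Indeed, for the occupation of either state, both $V$ and $\dot m^2U$ solve $\dot y=T-2(w_\gamma+w_{-\gamma})y$ with $y(0)=0$.

*Thermodynamic inference from snapshots.* — Equation (19) allows measurements at different times to be combined without tracking trajectories. Measure $R(t)=\mathrm{Var}(O_t)/\dot m(t)^2$ at several times, and add the point $(t_0,R_0)=(0,0)$. Keep the vertices $(t_k,R_k)$, $k=0,\dots,n$, of the lower convex hull, so that the slopes $u_k=\Delta R_k/\Delta t_k$ are nondecreasing.

Let $\bar T$ be any upper bound on $T(t)$. Our **fourth main result** is

$$
\Sigma(t_n)\ \ge\ \bar T\sum_{k=1}^n\Delta t_k\,I\!\left(\sqrt{\frac{\Delta t_k}{\bar T\,\Delta R_k}}\right)\ \ge\ 2\sum_{k=1}^n\frac{(\Delta t_k)^2}{\Delta R_k}.\tag{20}
$$

The first bound has the nonquadratic form of Ref. [5], but it uses finite-time variances of a single observable. The second needs no kinetic information.

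To prove it, define

$$
\Phi(u)=\bar T\,I\big((\bar Tu)^{-1/2}\big)=2\sum_{p\ge1}\frac{\bar T^{1-p}u^{-p}}{2p-1},
$$

which is convex and decreasing for $u>1/\bar T$. Equation (18) implies $\sigma\ge\Phi(1/c)=\Phi(\dot U)$. Equation (19) gives $U(t_k)\le R_k$, and in particular $u_k\ge u_1>1/\bar T$. On the $k$th interval we bound $\Phi$ by its tangent at $u_k$. Summation by parts then gives

$$
\Sigma(t_n)\ge\sum_k\Delta t_k\Phi(u_k)+\sum_k\big[\Phi'(u_k)-\Phi'(u_{k+1})\big]\big[U(t_k)-R_k\big],
$$

with $\Phi'(u_{n+1}):=0$. Both brackets are nonpositive and $\Phi(u)\ge2/u$, which proves Eq. (20).

The first bound is attained by the chains of Eq. (11) with constant traffic $\bar T$ and strictly decreasing $v$, both per unit size. By Eq. (A1), the slopes approach $\bar T/v^2$ as $N\to\infty$ and then $\Delta t_k\to0$. Since $\Phi(\bar T/v^2)=\sigma$, the bound recovers the entire EP.

For example, take $v^2/\bar T=c_0/(1+t)$ with $c_0\le\bar T/2$. The single-time bound ($n=1$) then stays below $8c_0$ at every time, while the optimized Eq. (20) is at least $2c_0\ln(1+t_n)$. The improvement factor is unbounded.

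*Sharp speed limit.* — The inequality of Ref. [16] says nothing about the EP before time $\tau/2$. Our **fifth main result** covers all earlier times: for $0<t<\tau/2$,

$$
\Sigma(t)\ \ge\ \Gamma(t/\tau)\,D\big(\rho(0)\,\|\,\rho(\tau)\big),\qquad\Gamma(x)=2x+\frac{\sin2\pi x}{\pi}.\tag{21}
$$

The factor $\Gamma$ is the largest possible for every $t/\tau$, even among systems with detailed balance.

To prove Eq. (21), choose units in which $\tau=\pi$, and write $\xi<\pi/2$ for the value of $t$. For $0\le\varphi<\xi$, define a clock with values in $[0,\xi]$ by

$$
\sin\theta(t')=\alpha\sin t',\qquad \alpha=\sqrt{1-\cos^2\xi/\cos^2\varphi}.
$$

It returns to $0$ at $t'=\pi$. Put $q=\cos\xi/\cos u$. The clock passes twice through each $u$ with $q<\cos\varphi$, at speed $r=(1-q^2/\cos^2\varphi)^{1/2}$.

We use the quadratic bound in Eq. (6). Its term linear in $\dot\theta$ integrates to zero along a closed clock, so

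$$
\mathcal S(0,\pi)\le\frac12\int_{q<\cos\varphi}\sigma(u)\Big(r+\frac1r\Big)du .
$$

Now integrate over $\varphi\in[0,\xi)$ with weight $\cos^2\varphi$. With the substitution $\sin\varphi=\sqrt{1-q^2}\,\sin\omega$, the coefficient of $\sigma(u)$ for $u<\xi$ is

$$
\frac12\int_0^{\cos^{-1}q}\frac{2\cos^2\varphi-q^2}{\sqrt{\cos^2\varphi-q^2}}\cos\varphi\,d\varphi=\frac12\int_0^{\pi/2}\big[q^2+2(1-q^2)\cos^2\omega\big]d\omega=\frac\pi4 ,
$$

independently of $u$. The total weight is $(2\xi+\sin2\xi)/4$. Thus $(2\xi+\sin2\xi)\,\mathcal S(0,\pi)\le\pi\,\Sigma(\xi)$, and Eq. (9) completes the proof. Sharpness is proved in Appendix B. These clocks are the latitudes along great circles, and the averaging resembles extremal-length arguments in systolic geometry [19].

For example, the EP in the first quarter of any relaxation is at least $1/2+1/\pi\approx82\%$ of $D(\rho(0)\|\rho(\tau))$. Read as an SL, Eq. (21) predicts the future from an early measurement. A distribution at relative entropy $D>\Sigma(t)$ cannot be reached before the time $t/\Gamma^{-1}(\Sigma(t)/D)$. This time is approximately $4tD/\Sigma(t)$ when $D\gg\Sigma(t)$, whereas Ref. [16] gives only $2t$ from the same data.

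*Time-dependent driving.* — Let the rates $w_{\pm\gamma}$ and weights $d_\gamma$ be piecewise continuous functions of $t/\tau$. Run the same protocol a second time, from the same initial distribution, with duration $s>0$. We mark the final mean, EP and length of this run by a superscript $(s)$.

Along the clock $\theta=st/\tau$, the second run has the same rates and weights as the first run has at time $t$. Equation (3) therefore holds with $m$, $J_\gamma$ and $T_\gamma$ taken from the second run. Jensen's inequality, applied over both transitions and time, gives our **sixth main result**,

$$
m^{(s)}-K_\tau[O]\ \le\ \frac\tau s\,\ell^{(s)}\,\psi\!\Big(\frac s\tau,\frac{\Sigma^{(s)}}{\ell^{(s)}}\Big)\ \le\ \frac{(s-\tau)^2}{4s\tau}\,\Sigma^{(s)} .\tag{22}
$$

As in Eq. (9), the same expressions bound the relative entropy between the two final distributions. Expanding around $s=\tau$ recovers the relation of Koyuk and Seifert [13] for these observables. Equation (22) holds for any two durations, so it requires no derivative with respect to the driving speed.

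**Table I.** Consequences of the MinAP for different clocks.

| Clock | Consequence | Closest earlier result |
|---|---|---|
| $\dot\theta=-1$ | EPR as an action, Eq. (15) | Refs. [5,6] |
| Constant speed, steady state | Eq. (16) | Refs. [7–9] |
| $\dot\theta=1+\epsilon/c$ | TKUR and inference, Eqs. (19), (20) | Uniform $\dot\theta$ [3,11–15] |
| Great circles | Sharp SL, Eq. (21) | $t=\tau/2$ [16] |
| Constant speed, driven | Eq. (22) | $s\to\tau$ [3,13] |
| Minimizer | Optimal bounds, Eqs. (8), (9) | Special cases above |

*Conclusion and Outlook.* — The EPR, together with either the thermodynamic length or the traffic, determines an action that bounds the transient fluctuations of any finite jump process at all orders. For constant rates, no smaller action can be built continuously from the same data. Birth–death chains attain it in the limit of large size, and under detailed balance it reduces to the excess free energy at long times.

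We have not shown that the driven bound (22) is optimal, and we have not addressed the protocols of least EP studied in Ref. [5]. Another open problem is the sharp analogue of Eq. (21) for the relative entropy between two positive times.

---

*Appendix A: Proof of Eqs. (11) and (12).* — Freeze $v$ and $\sigma$ at their end values outside $[0,s_1]$, so that they are defined on $\mathbb R$. Put

$$
a=\sigma/v,\qquad T=v\coth(a/2),\qquad\kappa_\pm=(T\pm v)/2 .
$$

Then $\kappa_+/\kappa_-=e^a$. The inverse $\Theta=\ell^{-1}$ has the Lipschitz derivative $1/v(\Theta)$.

Let $X_t\in\mathbb Z/N$ start at $0$ and jump by $\pm1/N$ at rates $N\kappa_\pm(\Theta(X_t))$. The number of jumps before $s_1$ is dominated by a Poisson variable with mean $O(N)$. Given $C>\mathcal S(s,\tau)$, we can therefore choose an integer $M$ such that $|X_t|$ reaches $M$ before $s_1$ with probability at most $e^{-CN}$. Our finite chain is the restriction to $|x|\le M$. The restriction changes the averages below only by exponentially small terms.

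**Typical motion.** The process $Y_t=\Theta(X_t)$ has drift $1+O(N^{-1})$. The predictable quadratic variation of its martingale part grows at rate $N^{-1}T(Y_t)/v(Y_t)^2+O(N^{-2})$. Hence $\langle(Y_t-t)^2\rangle=O(N^{-1})$ uniformly on $[0,s_1]$, and

$$
\partial_t\langle Y_t\rangle\to1,\qquad N\,\mathrm{Var}(Y_t)\to\int_0^t\frac{T}{v^2}\,du .\tag{A1}
$$

**Profiles.** We have $T_N/N=\langle T(Y_t)\rangle\to T(t)$ and $v_N/N\ge N^{-1}\sum_\gamma J_\gamma=\langle v(Y_t)\rangle\to v(t)$. Equation (10) then gives, pointwise,

$$
\liminf\sigma_N/N\ge T\,I(v/T)=\sigma .
$$

The total EP is the change in Shannon entropy, which is $O(\ln N)$, plus the mean sum of the logarithmic rate ratios over all jumps. A jump by $\pm1/N$ contributes $\pm a(Y_t)+O(N^{-1})$ to that sum. Therefore

$$
\frac{\Sigma_N(s_1)}N=\int_0^{s_1}\langle\sigma(Y_t)\rangle\,dt+o(1)\to\int_0^{s_1}\sigma\,dt .
$$

Dominated convergence gives $\int(\sigma-\sigma_N/N)_+\,dt\to0$. Together with the convergence of the integrals, this shows $\sigma_N/N\to\sigma$ in $L^1$.

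Finally, $v_N/N$ lies between $\langle v(Y_t)\rangle$ and $(T_N/N)\,I^{-1}(\sigma_N/T_N)$. Both are bounded and tend to $v$ in measure, which proves Eq. (11).

**Rare motion.** We use the following form of Theorem 5.1 of Ref. [20]. Suppose a chain jumps by $\pm1/N$ at rates $N\lambda_\pm(x)$, with $\ln\lambda_\pm$ bounded and Lipschitz. Then its paths on $[0,\tau]$ obey a large deviation principle at speed $N$. The rate functional has compact level sets and equals

$$
\int_0^\tau\sup_\chi\big[\chi\dot x-\lambda_+(x)(e^\chi-1)-\lambda_-(x)(e^{-\chi}-1)\big]dt
$$

on absolutely continuous paths with the given starting point. It is infinite on all other paths.

With $x=\ell(\theta)$, this functional is $\int\mathcal L(\theta,\dot\theta)\,dt$ for the frozen profiles. By contraction, $Y_\tau$ has a lower semicontinuous rate function $\hat{\mathcal S}$.

Consider an excursion of $\theta$ outside $[0,s_1]$. It has zero mean velocity, and along it $\mathcal L$ is independent of $\theta$ and convex in $\dot\theta$. By Jensen's inequality, resting at the boundary costs no more. Paths from $0$ to $s$ may thus be confined to $[0,s_1]$, so that $\hat{\mathcal S}(s)\ge\mathcal S(s,\tau)$.

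Let $P_t$ be the probability that $|Y_t-s|\le\delta$ in the finite chain. Coarse-graining to this event and its complement gives

$$
D\big(\rho^N(s)\|\rho^N(\tau)\big)\ge-P_s\ln P_\tau-\ln2 .
$$

Here $P_s\to1$, while

$$
\liminf\big(-N^{-1}\ln P_\tau\big)\ge\min\Big\{C,\ \inf_{|s'-s|\le\delta}\hat{\mathcal S}(s')\Big\}.
$$

Letting $\delta\to0$ proves Eq. (12).

*Appendix B: Sharpness of Eq. (21).* — Take $\tau=\pi$, $\sigma(u)=\cos^2\min(u,\xi)$ and a constant $v$. Then $\Sigma(\xi)=(2\xi+\sin2\xi)/4$. By the excursion argument of Appendix A, it suffices to consider closed clocks with values in $[0,\xi]$.

As $v\to\infty$, $\mathcal L$ increases to $\sigma(\dot\theta-1)^2/4$. With $y=\sin\theta$, the action of each such clock increases to

$$
\frac14\int_0^\pi(\dot y^2+1-y^2)\,dt\ \ge\ \frac\pi4 ,
$$

where we used Wirtinger's inequality and $y(0)=y(\pi)=0$.

Fix $0<\mu<\pi/4$. The sets of these clocks with action at most $\mu$ are compact, shrink as $v$ grows, and have empty intersection. One of them is therefore empty, so $\mathcal S(0,\pi)\ge\mu$ for some finite $v$. Equations (11) and (12) then provide birth–death chains, which obey detailed balance, with

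$$
\limsup_{N\to\infty}\frac{\Sigma_N(\xi)}{D(\rho^N(0)\|\rho^N(\pi))}\le\frac{2\xi+\sin2\xi}{4\mu}.
$$

As $\mu\to\pi/4$, the right side tends to $\Gamma(\xi/\pi)$.
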